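\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\res}{\mathbin{\llcorner}}

\title[Transport densities for surfaces]{Curvature and transport densities for surfaces:\\ the weighted least gradient problem in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49Q20, 49Q22, 35J60, 53C38}
\keywords{Least gradient problem, Beckmann problem, transport density, real currents, isotropic curvature, Born--Infeld equations}

\begin{document}

\begin{abstract}
We study the Beckmann problem for two-dimensional flows, that is, the Plateau problem for real $2$-currents with a diffuse boundary. In dimension four it is equivalent to a weighted least gradient problem for $1$-forms. On a closed four-manifold with positive isotropic curvature, we prove that a boundary in $W^{1,p}$, $2\le p\le\infty$, gives every minimizer a transport density in $L^p$. For a weight $k$ on $\R^4$ the curvature condition reads $\Delta\sqrt k<0$, and we obtain Sobolev regularity of the solutions. The condition cannot be dropped. Smooth data can have a unique minimizer which is not absolutely continuous, both for weights on $\R^4$ arbitrarily close to $1$ and for the constant weight on $\R^n$, for every $n\ge5$. The estimates come from approximating the mass by the Born--Infeld action.
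\end{abstract}

\maketitle

\section{Introduction}

Given a positive weight $k$ on a domain $\Omega\subset\R^n$, the weighted least gradient problem is
\begin{equation}\label{eq:scalar}
\inf\bigg\{\int_\Omega k\,|Du|\,:\,u\in BV(\Omega),\ u|_{\partial\Omega}=u_0\bigg\}.
\end{equation}
Existence and uniqueness were established in \cite{SWZ} for $k\equiv1$, and in \cite{JMN} for the weights arising in conductivity imaging. In the plane, rotating $Du$ by a right angle turns \eqref{eq:scalar} into the Beckmann problem of optimal transport,
\begin{equation}\label{eq:flow}
\min\bigg\{\int_{\overline\Omega}k\,|v|\,:\,\dv v=f\bigg\},
\end{equation}
with a source $f$ carried by $\partial\Omega$; see \cite{GRS}. For an optimal flow $v$, the measure $k|v|$ is called the transport density. Its summability amounts to Sobolev regularity of $u$.

The summability of this measure is well understood. For $k\equiv1$, a source in $L^p(\Omega)$ gives a density in $L^p(\Omega)$ in every dimension \cite{EG,DP,DEP,San}. Dweik and Santambrogio \cite{DS} treated sources in $L^p(\partial\Omega)$, $p\le2$, on uniformly convex domains. Dweik and G\'orny \cite{DG} extended the planar result to $C^{1,1}$ weights on geodesically uniformly convex domains. They need no sign condition on the curvature of the metric defined by $k$.

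In higher dimensions, \eqref{eq:flow} and \eqref{eq:scalar} are the two extreme cases $m=1$ and $m=n-1$ of Federer's real Plateau problem \cite{Fed}:
\begin{equation}\label{BP}\tag{BP}
\min\bigg\{\int k\,\mathrm{d}\|T\|\,:\,T\text{ is a real $m$-current of finite mass},\ \partial T=S\bigg\}.
\end{equation}
Here $\|T\|$ is the mass measure, and we again call $k\|T\|$ the transport density. Duality for \eqref{BP} and its analogy with optimal transport are developed in \cite{Fed,HL,BM}. Related problems for differential forms appear in \cite{DaGa,Bac}. It is natural to ask whether a regular source $S$ always gives a summable density. For $2\le m\le n-2$ we know of no earlier result in either direction. In this range there is neither a decomposition into transport rays nor a coarea formula. Moreover, the mass norm is neither smooth nor strictly convex, and it is not a function of the Euclidean norm, so Uhlenbeck's theory \cite{Uhl} does not apply to its regularizations.

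In this paper, we study the case $m=2$. Its first instance, $n=4$, is also where the planar equivalence reappears, with the Hodge star in place of the rotation. Given a $2$-form $F$, consider the weighted least gradient problem for $1$-forms,
\begin{equation}\label{LGP}\tag{LGP}
\min\bigg\{\int k\,\|F+du\|\,:\,u\text{ is a $1$-form}\bigg\},
\end{equation}
where $\|\cdot\|$ is the mass norm. Setting $T=*(F+du)$ turns it into \eqref{BP}, with a source determined by $f=dF$. The weight can be absorbed into the metric.

It turns out that regularity now depends on curvature. Let $M$ be a closed oriented four-manifold, and let $\lambda(x)$ be the least eigenvalue of the Weitzenb\"ock curvature operator on $2$-forms. The condition $\lambda>0$ is positive isotropic curvature in the sense of Micallef and Moore \cite{MM}. Our main result, Theorem \ref{thm:main}, is the following. \emph{If $\lambda>0$ and $f\in W^{1,p}$ with $2\le p<\infty$, then every solution of \eqref{BP} has an absolutely continuous transport density $\sigma$, and}
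\begin{equation}\label{eq:intro}
\int_M\lambda\,\sigma^p\le\Big(\frac{\sqrt2\,p}{p-1}\Big)^p\int_M\lambda^{1-p}\,|d^*f|^p .
\end{equation}
\emph{If $f$ is Lipschitz, then $\sigma\le\sqrt2\,\big\||d^*f|/\lambda\big\|_\infty$.} The same holds on $\R^4$ for weights with $\Delta\sqrt k<0$ (Theorem \ref{thm:weights}). This gives $W^{1,p}$ regularity in \eqref{LGP} (Theorem \ref{thm:sobolev}).

Without positive curvature the conclusion can fail completely. There are weights on $\R^4$, arbitrarily close to $1$ in $C^\infty$, and a smooth compactly supported source for which the unique minimizer charges a hypersurface (Theorem \ref{thm:ex4}). In $\R^n$ with $n\ge5$ this happens already for $k\equiv1$ (Theorem \ref{thm:ex5}). Thus the classical Euclidean summability theorem for transport densities is false for surfaces.

As in \cite{DEP}, we prove estimates for a regularized equation, but here the choice of regularization is essential. We use the Euclidean Born--Infeld action \cite{BI}, whose critical points are also studied in \cite{Agr,Kaw}. From a solution we build a self-dual and an anti-self-dual form. Their Weitzenb\"ock formulas become scalar equations for two functions $b_+$ and $b_-$, governed by one and the same elliptic operator. Positive curvature bounds $b_\pm$ from below. This keeps the solution in the region where the action is convex, and it also bounds the density. As a by-product, the Born--Infeld system on such a manifold has a smooth solution for every smooth exact source, however large.

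Our positive results are four-dimensional, and they concern diffuse sources with one derivative. They do not cover sources concentrated on a boundary. We also leave open the constant weight on $\R^4$, which is a limit both of weights for which regularity holds and of weights for which it fails.

The paper is organised as follows. Section \ref{sec:prelim} collects preliminaries and the equivalence between \eqref{LGP} and \eqref{BP}. In Section \ref{sec:BI} we prove the key identity and the a priori estimate for the Born--Infeld system, and in Section \ref{sec:exist} we solve this system. Section \ref{sec:Lp} contains the $L^p$ estimates on the transport density, and Section \ref{sec:sing} the counterexamples. Section \ref{sec:appl} returns to the least gradient problem.

\section{Preliminaries}\label{sec:prelim}

From now on $m=2$. Metrics are smooth, and we use them to identify vectors with covectors. A weight is a smooth function bounded above and below by positive constants. We write $p'=p/(p-1)$, with $p'=1$ if $p=\infty$.

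\subsection{Currents and calibrations}

Every $2$-vector has the form $\tau=\sum_i s_i\,e_{2i-1}\wedge e_{2i}$ in a suitable orthonormal basis. Its Euclidean norm, mass and comass are
\[
|\tau|=\Big(\sum s_i^2\Big)^{1/2},\qquad \|\tau\|=\sum|s_i|,\qquad \|\tau\|_*=\max|s_i| .
\]
The last two norms are dual to each other.

A $2$-current of finite mass is a measure $T$ with values in $2$-vectors, and $\partial T(\beta)=T(d\beta)$. We denote by $\|T\|$ its variation with respect to the mass norm, and by $\M(T)$ the total mass. Replacing the metric $g$ by $kg$ replaces $\|T\|$ by $k\|T\|$. On a manifold we therefore take $k\equiv1$. If $\|T\|$ is absolutely continuous, $\sigma$ denotes its density with respect to the Riemannian volume.

We will use Wirtinger's inequality in the following form (see \cite{HL}). Let $\phi=l_1e^{12}+l_2e^{34}$ on $\R^n$, with $l_1>0$ and $l_1\ge l_2\ge0$, and consider the cone $\{\tau:\langle\phi,\tau\rangle=l_1\|\tau\|\}$. If $l_1>l_2$, it is the ray through $e_1\wedge e_2$. If $l_1=l_2$, it is the convex cone generated by the vectors $v\wedge Jv$ with $v\in\operatorname{span}(e_1,\dots,e_4)$, where $J$ is the complex structure with $Je_1=e_2$ and $Je_3=e_4$.

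\begin{lemma}\label{lem:cal}
Let $k$ be a weight on $\R^n$, and let $\beta$ be a $C^1$ one-form of at most linear growth with $\|d\beta\|_*\le k$. Suppose that $T$ has finite mass and
\begin{equation}\label{eq:cal}
T(d\beta)=\int k\,\mathrm{d}\|T\| .
\end{equation}
Then $T$ solves \eqref{BP} with $S=\partial T$, and every other solution satisfies \eqref{eq:cal}.
\end{lemma}

\begin{proof}
Let $T'$ be a competitor. Let $\zeta_R$ be a cutoff function between the balls $B_R$ and $B_{2R}$, with $|d\zeta_R|\le C/R$. Then $(T'-T)(d(\zeta_R\beta))=0$. The forms $d\zeta_R\wedge\beta$ are uniformly bounded and vanish on $B_R$. Letting $R\to\infty$, we get $T(d\beta)=T'(d\beta)\le\int k\,\mathrm{d}\|T'\|$, and both claims follow.
\end{proof}

\subsection{The Weitzenb\"ock formula}

Let $M$ be an oriented four-manifold. On $2$-forms we have $dd^*+d^*d=\nabla^*\nabla+\mathcal R$. On self-dual and anti-self-dual forms, $\mathcal R=\frac13\mathrm{Scal}-2W^\pm$, where $W^\pm$ are the two parts of the Weyl tensor. Let $\lambda(x)$ be the least eigenvalue of $\mathcal R$ at $x$. Positive isotropic curvature is equivalent to $\lambda>0$; see \cite{MM,MW}. If $M$ is closed and $\lambda>0$, then $H^2(M;\R)=0$ by Bochner's argument. For the metric $\varphi^2|dx|^2$ on $\R^4$ we have
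\begin{equation}\label{eq:conf}
\lambda=-2\varphi^{-3}\Delta\varphi ,
\end{equation}
where $\Delta=\sum_i\partial_i^2$.

If $*\Xi=\pm\Xi$ and $\psi\in C_c^\infty(M)$, then $\langle d^*\Xi,d^*(\psi\Xi)\rangle=\langle d\Xi,d(\psi\Xi)\rangle$. Pairing the Weitzenb\"ock formula with $\psi\Xi$ therefore gives
\begin{equation}\label{eq:W}
\int\psi\big(|\nabla\Xi|^2-2|d\Xi|^2+\langle\mathcal R\Xi,\Xi\rangle\big)=\int\Big(2\langle d\Xi,d\psi\wedge\Xi\rangle-\tfrac12\langle d\psi,d|\Xi|^2\rangle\Big).
\end{equation}

\subsection{Equivalence in dimension four}\label{sec:equiv}

On an oriented four-manifold, every $2$-current of finite mass can be written as $T(\alpha)=\int\omega\wedge\alpha$, where $\omega$ is a $2$-form with measure coefficients. In other words, $T=*\omega$. The star preserves mass and comass. The constraint $\partial T=S$ becomes
\[
d\omega=f,\qquad\text{where } S(\beta)=-\int f\wedge\beta .
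\]
We refer to the $3$-form $f$ as the source.

Suppose that $H^2(M;\R)=0$ and $f=dF$ with $F$ integrable. By de Rham's theorem for currents, the admissible forms are exactly $\omega=F+du$, where $u$ is a distributional $1$-form such that $du$ is a finite measure. We take these $u$ as the competitors in \eqref{LGP}. Then $u\mapsto *(F+du)$ is a bijection between solutions of \eqref{LGP}, modulo closed forms, and solutions of \eqref{BP}.

\section{The Born--Infeld system}\label{sec:BI}

For a $2$-covector $\omega$ on an oriented four-dimensional Euclidean space, set
\[
P=\tfrac12\langle\omega,*\omega\rangle,\qquad L=\sqrt{1+|\omega|^2+P^2},\qquad \Phi=\frac{\omega+P\,{*\omega}}{L}.
\]
Here $L$ is the Born--Infeld Lagrangian and $\Phi$ is its gradient. We also define
\[
b_\pm=\frac{1\mp P}{L},\qquad \Xi_\pm=\frac{\omega\pm*\omega}{L},\qquad
\A(X,Y)=\frac{\langle X,Y\rangle+\langle X\wedge\omega,Y\wedge\omega\rangle}{L},
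\]
where $X,Y$ are covectors. Notice that $*\Xi_\pm=\pm\Xi_\pm$, that $\A$ is positive definite, and that $|P|<1$ if and only if both $b_+$ and $b_-$ are positive.

\begin{lemma}\label{lem:alg}
For every $\omega$, the following hold.

\noindent(1) $\Xi_\pm=b_\pm\omega\pm*\Phi$, \ $|\Xi_\pm|^2=2(1-b_\pm^2)$, \ and \ $b_++b_-=2/L$.

\noindent(2) $\langle X\wedge\omega,Y\wedge\Xi_\pm\rangle+b_\pm\langle X,Y\rangle=\A(X,Y)$.

\noindent(3) $\|\omega\|\le L\le\langle\Phi,\omega\rangle+1$.

\noindent(4) If $|P|<1$, then $\|\Phi\|_*<1$ and the differential $D\Phi(\omega)$ is positive definite.
\end{lemma}

\begin{proof}
Write $\omega=s_1e^{12}+s_2e^{34}$ in a positively oriented orthonormal basis. Then $P=s_1s_2$ and
\begin{equation}\label{eq:L}
L^2=(1+s_1^2)(1+s_2^2)=(1\mp P)^2+(s_1\pm s_2)^2,\qquad \Xi_\pm=\frac{s_1\pm s_2}{L}\,(e^{12}\pm e^{34}).
\end{equation}
The first and third identities in (1) follow from the definitions, and the second from \eqref{eq:L}.

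Both sides of (2) are diagonal in this basis. For $X=Y=e^3$ or $e^4$, the left side is
\[
\frac{s_1(s_1\pm s_2)+1\mp s_1s_2}{L}=\frac{1+s_1^2}{L},
\]
which equals the right side. The cases $e^1,e^2$ are the same, with $s_2$ in place of $s_1$.

Since $\|\omega\|=\max|s_1\pm s_2|$, the first inequality in (3) follows from \eqref{eq:L}. For the second one, $\langle\Phi,\omega\rangle=(L^2-1+P^2)/L\ge L-1$.

We turn to (4). The two coefficients of $\Phi$ have squares $(s_i^2+P^2)/(1+s_i^2)$, which are less than $1$ when $|P|<1$. The symmetric map $D\Phi(\omega)$ preserves the plane $\mathfrak t=\operatorname{span}(e^{12},e^{34})$. On $\mathfrak t$ it is the Hessian of $\sqrt{(1+s_1^2)(1+s_2^2)}$, which has positive diagonal entries and determinant $(1-P^2)/L^2>0$. For $v\perp\mathfrak t$ we have $\langle\omega,v\rangle=\langle*\omega,v\rangle=0$, so $D\Phi(\omega)v=(v+P\,{*v})/L$. The eigenvalues on $\mathfrak t^\perp$ are therefore $b_+$ and $b_-$.
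\end{proof}

The Born--Infeld system with source $f$ is
\begin{equation}\label{BI}
d\omega=f,\qquad d^*\Phi(\omega)=0 .
\end{equation}
We call a solution \emph{admissible} if it is smooth and $|P(\omega)|<1$ everywhere. The next lemma is the key point of the paper.

\begin{lemma}\label{lem:key}
Let $\omega$ be a smooth solution of \eqref{BI}, and let $(b,\Xi)$ be either $(b_+,\Xi_+)$ or $(b_-,\Xi_-)$. Then
\begin{equation}\label{eq:dXi}
d\Xi=db\wedge\omega+bf,
\end{equation}
and for every $\psi\in C_c^\infty(M)$,
\begin{equation}\label{eq:key}
\int\psi\big(|\nabla\Xi|^2-2|d\Xi|^2+\langle\mathcal R\Xi,\Xi\rangle\big)=2\int\Big(\A(db,d\psi)+b\,\langle f,d\psi\wedge\Xi\rangle\Big).
\end{equation}
\end{lemma}

\begin{proof}
The form $*\Phi(\omega)$ is closed, so \eqref{eq:dXi} follows from Lemma \ref{lem:alg}(1). The same part of that lemma gives $-\frac12d|\Xi|^2=2b\,db$. Hence the integrand on the right of \eqref{eq:W} is
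\[
2\langle db\wedge\omega,d\psi\wedge\Xi\rangle+2b\langle db,d\psi\rangle+2b\langle f,d\psi\wedge\Xi\rangle .
\]
By Lemma \ref{lem:alg}(2), the first two terms add up to $2\A(db,d\psi)$.
\end{proof}

When $\lambda>0$, we write $L^p_\lambda$ for the Lebesgue space of the measure $\lambda\,\mathrm{dvol}$, and we set $h=|d^*f|/\lambda$.

\begin{proposition}\label{prop:apriori}
Let $M$ be closed with $\lambda>0$, and let $\omega$ be an admissible solution of \eqref{BI}. Then, for $2\le p\le\infty$, each of the functions $1/b_+$, $1/b_-$ and $L$ has $L^p_\lambda$ norm at most
\[
\big\|1+\sqrt2\,p'\,h\big\|_{L^p_\lambda}.
\]
\end{proposition}

\begin{proof}
It is enough to treat $p<\infty$. Let $(b,\Xi)$ be as in Lemma \ref{lem:key}; note that $0<b\le1$. Take $\psi=b^{-p}$ in \eqref{eq:key}. We have
\[
b\,d\psi\wedge\Xi=-p\,b^{-p}\,db\wedge\Xi=p'\big(d(b^{1-p}\Xi)-b^{1-p}d\Xi\big).
\]
After an integration by parts, \eqref{eq:key} becomes
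\begin{equation}\label{eq:tested}
\int b^{-p}\big(\langle\mathcal R\Xi,\Xi\rangle+|\nabla\Xi|^2+Q\big)=2p'\int b^{1-p}\langle d^*f,\Xi\rangle,
\end{equation}
where
\[
Q=-2|d\Xi|^2+\frac{2p}{b}\,\A(db,db)+2p'\langle bf,d\Xi\rangle .
\]

We claim that $Q\ge0$. Set $Z=db\wedge\omega$. By \eqref{eq:dXi}, $bf=d\Xi-Z$. Moreover, $\A(db,db)\ge|Z|^2/L$ and $bL=1\mp P<2$. Hence
\[
Q\ge(2p'-2)|d\Xi|^2-2p'\langle Z,d\Xi\rangle+p|Z|^2 .
\]
Since $p(2p'-2)=2p'$, this quadratic form is nonnegative when $(p')^2\le2p'$, that is, when $p\ge2$.

Now set $w=1/b\ge1$ and recall that $|\Xi|^2=2(1-b^2)\le2$. From \eqref{eq:tested} we obtain
\[
\int\lambda w^p\le\int\lambda w^{p-2}+\sqrt2\,p'\int|d^*f|\,w^{p-1}\le\int\lambda\,(1+\sqrt2\,p'h)\,w^{p-1}.
\]
H\"older's inequality gives the bound for $w$. Finally, $L=2/(b_++b_-)\le\frac12(1/b_++1/b_-)$.
\end{proof}

\section{Existence of admissible solutions}\label{sec:exist}

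Fix $a\in(0,1)$ and set $K=\{\omega:b_+\ge a,\ b_-\ge a\}$. On $K$ we have $|\omega|\le L\le1/a$, so $K$ is a compact subset of $\{|P|<1\}$. In particular, $D\Phi$ and $\A$ are bounded and uniformly positive definite on $K$.

For $\omega\in K$, the first order operator $v\mapsto(dv,\,d^*(D\Phi(\omega)v))$ has injective symbol. Indeed, if $\xi\ne0$ and $\xi\wedge v=0$, then $v=\xi\wedge X$ for some $X$. If in addition $\iota_\xi(D\Phi\,v)=0$, then $\langle D\Phi\,v,v\rangle=0$, so $v=0$. The usual interior Schauder estimates hold for such operators: compose the operator with frozen coefficients with its adjoint. In particular, $C^{1,\alpha}$ solutions of \eqref{BI} with $|P|<1$ and smooth source are smooth.

We need a Liouville theorem. Its proof follows the scheme known for harmonic maps into a hemisphere and for quasilinear systems \cite{HJW,GG}.

\begin{lemma}\label{lem:liouville}
A smooth solution of \eqref{BI} on Euclidean $\R^4$, with $f=0$ and with values in $K$, is constant.
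\end{lemma}

\begin{proof}
All constants depend only on $a$. Set $E(R)=R^{-2}\int_{B_R}|\nabla\omega|^2$.

\smallskip
\noindent\textbf{Step 1. $E(R)\to0$ as $R\to\infty$.} By Lemma \ref{lem:key},
\[
-\dv(\A\nabla b_\pm)=\tfrac12|\nabla\Xi_\pm|^2-|db_\pm\wedge\omega|^2\ge\tfrac12|\nabla\Xi_\pm|^2-L\,\A(db_\pm,db_\pm).
\]
With $N=1+1/a\ge1+L$, it follows that
\[
\dv\big(\A\nabla e^{-Nb_\pm}\big)\ge Ne^{-Nb_\pm}\Big(\A(db_\pm,db_\pm)+\tfrac12|\nabla\Xi_\pm|^2\Big).
\]
Since $\omega=(\Xi_++\Xi_-)/(b_++b_-)$, the bounded function $U=e^{-Nb_+}+e^{-Nb_-}$ satisfies
\begin{equation}\label{eq:sub}
\dv(\A\nabla U)\ge c\,|\nabla\omega|^2 .
\end{equation}

Thus $V=\sup U-U$ is a bounded nonnegative supersolution with infimum zero. The weak Harnack inequality \cite[Theorem 8.18]{GT} gives $R^{-4}\int_{B_{2R}}V\le C\inf_{B_R}V\to0$. Hence $\int_{B_{2R}}V^2=o(R^4)$.

Let $\zeta$ be a cutoff function between $B_R$ and $B_{2R}$. Testing the inequality for $V$ with $\zeta^2/(V+\delta)$ gives $\int\zeta^2|\nabla V|^2(V+\delta)^{-2}\le CR^2$. We apply the Cauchy--Schwarz inequality and let $\delta\to0$, to get $\int\zeta|\nabla V|=o(R^3)$. Testing \eqref{eq:sub} with $\zeta^2$ now yields
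\[
\int_{B_R}|\nabla\omega|^2\le\frac CR\int\zeta|\nabla V|=o(R^2).
\]

\noindent\textbf{Step 2. Caccioppoli inequality.} Let $\gamma$ be a constant $2$-form. Since $\omega$ is closed, $\partial_i\omega=d\,\iota_{e_i}(\omega-\gamma)$. The form $\partial_i\Phi(\omega)=D\Phi(\omega)\partial_i\omega$ is coclosed, so it is orthogonal in $L^2$ to $d\big(\zeta^2\iota_{e_i}(\omega-\gamma)\big)$. Summing over $i$ and using the positivity of $D\Phi$, we obtain
\begin{equation}\label{eq:cacc}
E(R)\le CR^{-4}\int_{B_{2R}}|\omega-\gamma|^2 .
\end{equation}

\noindent\textbf{Step 3. Decay of small energy.} We claim that there are $\theta\in(0,\frac14)$ and $\varepsilon_0>0$ such that $E(R)\le\varepsilon_0$ implies $E(\theta R)\le\frac12E(R)$. Fix $\theta$ and suppose that no $\varepsilon_0$ works. After rescaling, we find solutions $\omega_j$ with values in $K$ such that
\[
E_j(1)=\varepsilon_j^2\to0,\qquad E_j(\theta)>\varepsilon_j^2/2 .
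\]
Let $\gamma_j$ be the mean of $\omega_j$ on $B_1$. Along a subsequence, $\gamma_j\to\gamma\in K$ and $\omega_j\to\gamma$ almost everywhere in $B_1$. Moreover, $v_j=(\omega_j-\gamma_j)/\varepsilon_j$ converges to some $v$, weakly in $W^{1,2}(B_1)$ and strongly in $L^2(B_1)$.

The second equation in \eqref{BI} reads $\sum_i\iota_{e_i}D\Phi(\omega_j)\partial_iv_j=0$. Hence $dv=0$ and $d^*(D\Phi(\gamma)v)=0$. This system has constant coefficients and injective symbol, so $|\nabla v|\le C$ on $B_{1/2}$. We apply \eqref{eq:cacc} with the constant form $\gamma_j+\varepsilon_jv(0)$ and get
\[
\limsup_j\varepsilon_j^{-2}E_j(\theta)\le C\theta^{-4}\int_{B_{2\theta}}|v-v(0)|^2\le C\theta^2 .
\]
For small $\theta$ this is a contradiction.

\smallskip
By Steps 1 and 3, for all large $R$ we have $E(\theta^iR)\le E(R)$ for every $i\ge0$. Therefore $E(r)\le\theta^{-2}E(R)$ for every $r\le R$. Letting $R\to\infty$, we conclude that $\nabla\omega=0$.
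\end{proof}

\begin{theorem}\label{thm:BI}
Let $M$ be a closed oriented four-manifold with $\lambda>0$. For every smooth exact $3$-form $f$, the system \eqref{BI} has an admissible solution.
\end{theorem}

\begin{proof}
Write $f=dF$ with $F$ smooth. Let $I$ be the set of $t\in[0,1]$ for which there is an admissible solution with source $tf$. Clearly $0\in I$.

\smallskip
\noindent\textbf{Step 1. $I$ is open.} Let $\omega_0$ be an admissible solution for $t_0$. Consider the map
\[
(t,u)\mapsto d^*\Phi\big(\omega_0+(t-t_0)F+du\big),
\]
where $u$ is a coexact $1$-form of class $C^{2,\alpha}$. It takes values in the coexact $1$-forms of class $C^{0,\alpha}$. Its derivative in $u$ at $(t_0,0)$ is $\mathcal Du=d^*(D\Phi(\omega_0)du)$.

By Lemma \ref{lem:alg}(4), $\mathcal D+dd^*$ is elliptic and formally self-adjoint, and its kernel consists of the harmonic forms. So for coexact $z$ we can solve $\mathcal Du+dd^*u=z$ with $u$ orthogonal to the harmonic forms. Then $dd^*u$ is both exact and coexact, hence $d^*u=0$ and $u$ is coexact. Thus $\mathcal D$ is an isomorphism between the two spaces, and the implicit function theorem applies. The nearby solutions satisfy $|P|<1$, so they are smooth.

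\smallskip
\noindent\textbf{Step 2. $I$ is closed.} Let $\omega_j$ be admissible solutions with sources $t_jf$, where $t_j\to t$. By Proposition \ref{prop:apriori} with $p=\infty$, they take values in $K$ for $a=(1+\sqrt2\|h\|_\infty)^{-1}$.

Suppose that $N_j=\max|\nabla\omega_j|\to\infty$, with the maximum attained at $x_j$. In the metric $N_j^2g$, the form $N_j^2\omega_j$ still takes values in $K$. It solves \eqref{BI} with a source which tends to zero in $C^1$. The norm of its gradient is at most $1$, and equals $1$ at $x_j$. The coefficients $D\Phi$ are thus uniformly Lipschitz, and the Schauder estimates give local $C^{1,\alpha}$ bounds. In normal coordinates centred at $x_j$, a subsequence converges in $C^1_{\rm loc}$ to a nonconstant solution on Euclidean $\R^4$, with $f=0$ and values in $K$. This contradicts Lemma \ref{lem:liouville}.

Hence $\omega_j$ is bounded in $C^1$, and then in $C^{1,\alpha}$. A subsequence converges to an admissible solution with source $tf$.
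\end{proof}

\section{$L^p$ estimates on the transport density}\label{sec:Lp}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $M$ be a closed oriented four-manifold with positive isotropic curvature. Let $2\le p\le\infty$, and let $f\in W^{1,p}$ be an exact $3$-form. Then \eqref{BP} has a solution. Every solution is absolutely continuous, and its transport density satisfies
\begin{equation}\label{eq:main}
\|\sigma\|_{L^p_\lambda}\le\sqrt2\,p'\,\Big\|\frac{|d^*f|}{\lambda}\Big\|_{L^p_\lambda}.
\end{equation}
\end{theorem}

\begin{proof}
The case $p=\infty$ follows by letting $p\to\infty$, so we assume that $p<\infty$. Denote by $\mathfrak m(f)$ the infimum in \eqref{BP}, and by $C_p$ the right side of \eqref{eq:main}.

\smallskip
\noindent\textbf{Step 1. One solution, for smooth $f$.} For $\varepsilon>0$, let $\tilde\omega$ be an admissible solution of \eqref{BI} with source $f/\varepsilon$, given by Theorem \ref{thm:BI}. Set $\omega_\varepsilon=\varepsilon\tilde\omega$ and $\phi=\Phi(\tilde\omega)$. Then $d\omega_\varepsilon=f$. By Lemma \ref{lem:alg}(3) and Proposition \ref{prop:apriori},
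\[
\big\|\,\|\omega_\varepsilon\|\,\big\|_{L^p_\lambda}\le\big\|\varepsilon+\sqrt2\,p'h\big\|_{L^p_\lambda}.
\]
The form $*\phi$ is closed, and hence exact because $H^2(M;\R)=0$. Its comass is at most $1$ by Lemma \ref{lem:alg}(4). So for every competitor $T'$ we have
\[
\int\langle\omega_\varepsilon,\phi\rangle=\int\omega_\varepsilon\wedge*\phi=T'(*\phi)\le\M(T').
\]
Using Lemma \ref{lem:alg}(3) again, we get
\[
\int\|\omega_\varepsilon\|\le\mathfrak m(f)+\varepsilon\operatorname{vol}(M).
\]
Any weak limit of $\omega_\varepsilon$ in $L^p$ as $\varepsilon\to0$ is therefore a solution satisfying \eqref{eq:main}.

\smallskip
\noindent\textbf{Step 2. One solution, for $f\in W^{1,p}$.} The heat flow gives smooth exact forms $f_j\to f$ in $W^{1,p}$. By Hodge theory, $f_j-f$ has a primitive with $L^2$ norm at most $C\|f_j-f\|_{L^2}$. Hence $\mathfrak m(f_j)\to\mathfrak m(f)$. A weak limit of the solutions from Step 1 is a solution for $f$ satisfying \eqref{eq:main}.

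\smallskip
\noindent\textbf{Step 3. All solutions.} Let $T$ be any solution, and let $\psi\ge0$ be smooth. For small $t>0$, the metric $g_t=(1-t\psi)g$ has positive isotropic curvature. Let $T_t$ be the solution for $g_t$ given by Step 2. With all masses measured in $g$, minimality gives
\[
\int(1-t\psi)\,\mathrm{d}\|T_t\|\le\int(1-t\psi)\,\mathrm{d}\|T\|,\qquad \M(T)\le\M(T_t).
\]
Adding these inequalities, we obtain $\int\psi\,\mathrm{d}\|T\|\le\int\psi\,\mathrm{d}\|T_t\|$. As $t\to0$, the function $\lambda$ of $g_t$ converges uniformly to that of $g$, and $d^*_{g_t}f\to d^*f$ in $L^p$. The estimate \eqref{eq:main} for $T_t$ and H\"older's inequality then give
\[
\int\psi\,\mathrm{d}\|T\|\le C_p\,\|\psi/\lambda\|_{L^{p'}_\lambda}.
\]
Since $\psi$ is arbitrary, $\|T\|$ is absolutely continuous and \eqref{eq:main} holds.
\end{proof}

On the unit sphere $\mathbb S^4$ we have $\lambda=4$, so a Lipschitz source gives $\sigma\le\frac{\sqrt2}{4}\|d^*f\|_\infty$. The theorem also covers every metric of positive scalar curvature conformal to the round one. This leads to the following result for weights.

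\begin{theorem}\label{thm:weights}
Let $k$ be a weight on $\R^4$ with $\Delta\sqrt k<0$. Let $2\le p\le\infty$, and let $f\in W^{1,p}$ be a closed $3$-form with compact support. Then \eqref{BP} has a solution, and every solution satisfies \eqref{eq:main} in the metric $k|dx|^2$. In particular, $\sigma\in L^p_{\rm loc}(\R^4)$, and $\sigma\in L^\infty(\R^4)$ if $p=\infty$.
\end{theorem}

\begin{proof}
Again we may assume that $p<\infty$. Set $\varphi=\sqrt k$ and $\mu=-\Delta\varphi$. By the Riesz decomposition, $\varphi=c+G*\mu$, where $G$ is the fundamental solution of $-\Delta$ and $c=\inf\varphi>0$. Take smooth cutoff functions $0\le\chi_j\le1$ with compact support, increasing in $j$ and equal to $1$ on $B_j$. Define
\[
\varphi_j=G*(\chi_j\mu)+\frac{c}{1+|x|^2/j^2}.
\]
Then $0<\varphi_j\le\varphi$, $\Delta\varphi_j<0$, and $\varphi_j\to\varphi$ in $C^\infty_{\rm loc}$.

The Kelvin transform of the first summand extends harmonically across the origin. That of the second one is $c/(|y|^2+j^{-2})$, which is smooth and strictly superharmonic. By \eqref{eq:conf}, the metric $g_j=\varphi_j^2|dx|^2$ thus extends to a smooth metric on $\mathbb S^4$ with $\lambda_j>0$. The form $f$ is exact on $\mathbb S^4$. Let $T_j$ be a solution for $g_j$, given by Theorem \ref{thm:main}.

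Let $T'$ be a competitor on $\R^4$. It is also a competitor on $\mathbb S^4$. Indeed, a smooth $1$-form on $\mathbb S^4$ is $O(|x|^{-2})$ in Euclidean coordinates, so the cutoff argument of Lemma \ref{lem:cal} shows that $T'$ has no boundary at infinity. Hence, in terms of Euclidean masses,
\[
\int\varphi_j^2\,\mathrm{d}\|T_j\|\le\int k\,\mathrm{d}\|T'\| .
\]
The right side of \eqref{eq:main} only involves the metric near the support of $f$. So it converges, as $j\to\infty$, to the corresponding quantity for $k|dx|^2$. A subsequence of $T_j$ then converges weakly in $L^p_{\rm loc}$. By lower semicontinuity, the limit is a solution satisfying \eqref{eq:main}.

To treat all solutions, we repeat Step 3 above with $\psi\in C_c^\infty(\R^4)$. For small $t$, the weight $(1-t\psi)k$ still satisfies the assumption.
\end{proof}

\section{Singular transport densities}\label{sec:sing}

The weights given by $\sqrt k=1+\varepsilon/(1+|x|^2)$ satisfy the assumption of Theorem \ref{thm:weights} and tend to $1$ as $\varepsilon\to0$. We now show that other weights, equally close to $1$, force concentration. The current we use is a cutoff of the classical current $dd^c\log^+|z|$ on $\mathbb C^2$.

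Write $r=|x|$ and
\[
\eta=r^{-2}(x_1dx_2-x_2dx_1+x_3dx_4-x_4dx_3).
\]
The forms $\Omega_V=dr\wedge r\eta$ and $\Omega_H=\frac12r^2d\eta$ are simple and have unit length. They satisfy $*\Omega_V=\Omega_H$, and their sum is the standard K\"ahler form. Fix a smooth function $\chi(r)\ge0$ with $\chi=1$ for $r\le2$ and $\chi=0$ for $r\ge3$.

\begin{theorem}\label{thm:ex4}
Let $k=k(r)$ be a radial weight on $\R^4$ such that $k(1)=1$, $k(r)>1$ for $r\ne1$, and $k$ is nondecreasing on $[1,\infty)$. For the smooth compactly supported source $f=\chi'\,dr\wedge d\eta$, the problem \eqref{BP} has exactly one solution, namely
\[
T=\Omega_H\,\mathcal H^3\res\mathbb S^3+2r^{-2}\chi\,\Omega_V\,\mathcal L^4\res\{r>1\}.
\]
\end{theorem}

\begin{proof}
We have $T=*\omega$ with $\omega=\chi\,d(\mathbf 1_{\{r>1\}}\eta)$, so $d\omega=f$. Define a $C^1$ function by
\[
\gamma(r)=\frac{r^2}2\quad(r\le1),\qquad \gamma(r)=\frac12+\int_1^rs\,k(s)\,\mathrm{d}s\quad(r\ge1).
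\]
The form $\beta=\gamma\eta$ is $C^1$ with linear growth, and
\[
d\beta=\frac{\gamma'}{r}\,\Omega_V+\frac{2\gamma}{r^2}\,\Omega_H .
\]
For $r\le1$ both coefficients equal $1$. For $r>1$ the first one equals $k$. The second one is then smaller than $k$, because $2\gamma\le1+k(r)(r^2-1)<k(r)r^2$. Thus $\|d\beta\|_*\le k$ and $T$ satisfies \eqref{eq:cal}. By Lemma \ref{lem:cal}, $T$ is a solution.

Let $T'$ be another solution and set $Y=T'-T$, so that $\partial Y=0$. By Lemma \ref{lem:cal} and Wirtinger's inequality, $Y$ vanishes on $\{r<1\}$, it equals $\nu\,\Omega_V$ on $\{r>1\}$ for a finite signed measure $\nu$, and on $\mathbb S^3$ it is invariant under the standard complex structure.

For $\psi\in C_c^\infty(\{r>1\})$, the identity $Y(d(\psi\eta))=0$ reads $\int r^{-1}\partial_r\psi\,\mathrm{d}\nu=0$. So in polar coordinates $\nu/r$ is the product of the Lebesgue measure on $(1,\infty)$ and a measure on $\mathbb S^3$. Since it is finite, it vanishes. Hence $Y$ is supported on $\mathbb S^3$.

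Next we test $\partial Y=0$ with $(r-1)\alpha$, where $\alpha$ is any $1$-form supported near $\mathbb S^3$. This gives $Y(dr\wedge\alpha)=0$. Invariance under the complex structure then gives $Y(\eta\wedge\alpha)=0$, so $Y=\nu'\,\Omega_H$ for a signed measure $\nu'$. Finally, $0=Y(d(\psi\eta))=2\int\psi\,\mathrm{d}\nu'$ for every $\psi$ supported near $\mathbb S^3$. Therefore $Y=0$.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $\rho(r)$ be smooth and constant near $0$, with $\rho(1)=0$ and $\rho>0$ elsewhere. Take it nondecreasing on $[1,\infty)$ and equal to $1-r^{-3}$ for $r\ge2$. The weight given by $\sqrt k=1+\varepsilon\rho$ satisfies the assumptions of Theorem \ref{thm:ex4}, and it tends to $1$ in $C^\infty$ as $\varepsilon\to0$. Moreover, $\Delta\sqrt k<0$ on the support of $f$. So the hypothesis of Theorem \ref{thm:weights} cannot be weakened to $\Delta\sqrt k\le\varepsilon$, even if strict superharmonicity is kept on the support of the source.
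\end{remark}

In higher dimensions no weight is needed. The idea is to start from a singular positive current on $\mathbb C^2$ and to turn its complex lines into a fifth direction, by an angle which vanishes to infinite order on the singular set. The boundary stays smooth, and the twist excludes all other minimizers.

\begin{theorem}\label{thm:ex5}
Let $n\ge5$ and $k\equiv1$. There is a divergence-free field $S\in C_c^\infty(\R^n;\R^n)$ for which \eqref{BP} has exactly one solution, and this solution gives positive mass to a hyperplane.
\end{theorem}

\begin{proof}
Denote the first five coordinates by $x_1,x_2,t,y,z$, and write $\partial_1,\partial_2$ for $\partial_{x_1},\partial_{x_2}$.

\smallskip
\noindent\textbf{Step 1. The calibration.} Let $\vartheta(t)=e^{-1/t^2}$, with $\vartheta(0)=0$, and set
\[
e=\cos\vartheta\,\partial_y+\sin\vartheta\,\partial_z,\qquad e^\flat=\cos\vartheta\,dy+\sin\vartheta\,dz,\qquad \varpi=-\sin\vartheta\,dy+\cos\vartheta\,dz .
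\]
The form $\phi=dx_1\wedge dx_2+dt\wedge e^\flat$ has comass $1$. It has the primitive
\[
x_1\,dx_2+\Big(\int_0^t\cos\vartheta\Big)dy+\Big(\int_0^t\sin\vartheta\Big)dz,
\]
which has linear growth. By Wirtinger's inequality, $\langle\phi,\tau\rangle=\|\tau\|$ if and only if
\begin{equation}\label{eq:tau}
\tau=a\,\partial_1\wedge\partial_2+b\,\partial_t\wedge e+c_1(\partial_1\wedge e+\partial_t\wedge\partial_2)+c_2(\partial_1\wedge\partial_t+\partial_2\wedge e)
\end{equation}
with $a,b\ge0$ and $c_1^2+c_2^2\le ab$.

\smallskip
\noindent\textbf{Step 2. The current.} First replace $e$ by $\partial_y$ in \eqref{eq:tau}. The resulting current has no boundary if and only if
\begin{gather*}
\partial_2a+\partial_yc_1+\partial_tc_2=0,\qquad \partial_1a+\partial_tc_1-\partial_yc_2=0,\\
\partial_1c_2-\partial_2c_1-\partial_yb=0,\qquad \partial_1c_1+\partial_2c_2+\partial_tb=0 .
\end{gather*}
For any distribution $U$, these equations are satisfied by
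\[
a=U_{tt}+U_{yy},\qquad b=U_{11}+U_{22},\qquad c_1=-U_{1t}-U_{2y},\qquad c_2=U_{1y}-U_{2t}.
\]
Take $U=|t|H$, where $H\in C_c^\infty(\R^n)$ is nonnegative and $H(0)>0$. Then $a$ has the singular part $2H\,\mathcal H^{n-1}\res\{t=0\}$. All the remaining terms are bounded, and they are smooth up to the hyperplane $\{t=0\}$ from either side.

Add to both $a$ and $b$ a nonnegative function in $C_c^\infty(\R^n)$ which equals a large constant on the support of $H$. The absolutely continuous parts now satisfy $a,b\ge0$ and $c_1^2+c_2^2\le ab$. The current $T_0$ with these coefficients, still with $\partial_y$ in place of $e$, has smooth compactly supported boundary.

Let $T$ be the current \eqref{eq:tau} with the same coefficients and the true vector field $e$. The field $e-\partial_y$ vanishes to infinite order on $\{t=0\}$, and it does not multiply $a$. Hence $T-T_0$ is smooth with compact support, and so is $S=\partial T$. By Step 1 and Lemma \ref{lem:cal}, $T$ is a solution, and it charges $\{t=0\}$.

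\smallskip
\noindent\textbf{Step 3. Uniqueness.} Let $T'$ be another solution. By Lemma \ref{lem:cal}, $Y=T'-T$ has the form \eqref{eq:tau}, where now $a,b,c_1,c_2$ denote finite signed measures. We test $\partial Y=0$ with several forms, for $\psi\in C_c^\infty(\R^n)$.

Since $d\varpi=-\vartheta'\,dt\wedge e^\flat$, testing with $\psi\varpi$ gives $\vartheta'b=0$. So $b$ is supported on $\{t=0\}$. Testing with $\psi e^\flat$ gives
\begin{equation}\label{eq:test}
\int\partial_t\psi\,\mathrm{d}b+\int\partial_1\psi\,\mathrm{d}c_1+\int\partial_2\psi\,\mathrm{d}c_2=0 .
\end{equation}
Choose $\psi=\delta\,\zeta(t/\delta)\,\psi_0$, where $\zeta\in C_c^\infty(\R)$ has $\zeta'(0)=1$, and $\psi_0$ is a test function of the other variables. Letting $\delta\to0$, we get $b=0$.

Now \eqref{eq:test} says that $\partial_1c_1+\partial_2c_2=0$. Testing with $\psi\,dt$ gives $\partial_1c_2-\partial_2c_1=0$. The Fourier transforms of $c_1$ and $c_2$ are continuous, and by these two equations they vanish where $(\xi_1,\xi_2)\ne0$. Hence $c_1=c_2=0$. Finally, testing with $\psi\,dx_2$ gives $\partial_1a=0$, so the finite measure $a$ vanishes too.
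\end{proof}

\section{Applications to the weighted least gradient problem}\label{sec:applications}\label{sec:appl}

We now translate the results by means of Section \ref{sec:equiv}. Solutions of \eqref{LGP} can be modified by exact forms, so regularity has to be understood up to such a modification.

\begin{theorem}\label{thm:sobolev}
Let $k$ be a weight on $\R^4$ with $\Delta\sqrt k<0$, and let $2\le p<\infty$. Let $F\in L^p$ be a compactly supported $2$-form with $dF\in W^{1,p}$. Then \eqref{LGP} has a solution, and every solution belongs to $W^{1,p}_{\rm loc}(\R^4)$ after the subtraction of an exact form. If $F$ is bounded and $dF$ is Lipschitz, then $du$ is bounded for every solution $u$.

The same statements hold on every closed oriented four-manifold with positive isotropic curvature, with $k\equiv1$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:weights}, or Theorem \ref{thm:main} in the closed case, solutions exist and each of them has $du\in L^p_{\rm loc}$. Under the stronger assumptions, $du\in L^\infty$. Solve $d^*dv=d^*u$ in the sense of distributions, and set $\tilde u=u-dv$. Then $d^*\tilde u=0$ and
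\[
(dd^*+d^*d)\tilde u=d^*du\in W^{-1,p}_{\rm loc}.
\]
The Calder\'on--Zygmund estimates give $\tilde u\in W^{1,p}_{\rm loc}$.
\end{proof}

The last result shows that the planar Sobolev regularity theorem of \cite{DG} has no analogue for $1$-forms in $\R^4$ with general smooth weights.

\begin{theorem}
There are weights on $\R^4$, arbitrarily close to $1$ in $C^\infty$, with the following properties.

\noindent(1) For some smooth compactly supported $F$, no solution of \eqref{LGP} belongs to $W^{1,1}_{\rm loc}$.

\noindent(2) Consider the Dirichlet problem of minimizing $\int_{\overline{B_2}}k\|du\|$ among $1$-forms $u$ equal to the real-analytic form $\eta$ outside $\overline{B_2}$. It has solutions, and none of them belongs to $W^{1,1}(B_2)$.
\end{theorem}

\begin{proof}
Take the weights of Remark \ref{rem:sharp}, and let $T$ be the current of Theorem \ref{thm:ex4}.

For (1), let $F=-\chi'\,dr\wedge\eta$. Then $dF=f$ and $T=*\big(F+d(\chi\mathbf 1_{\{r>1\}}\eta)\big)$. By uniqueness of $T$, every solution $u$ satisfies $du=d(\chi\mathbf 1_{\{r>1\}}\eta)$, and this measure charges $\mathbb S^3$.

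For (2), the form $u_*=\mathbf 1_{\{r>1\}}\eta$ is a competitor, and $*du_*=T$ on $\overline{B_2}$. If $u$ is a competitor whose energy does not exceed that of $u_*$, then $T+*d(u-u_*)$ solves \eqref{BP} with source $f$. By Theorem \ref{thm:ex4}, $du=du_*$. Hence $u_*$ is a solution, and the differential of every solution charges $\mathbb S^3$.
\end{proof}

\end{document}
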